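\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of slow periodic homogenization for Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cooperman used differential games to show that a coercive periodic Hamilton--Jacobi equation can homogenize at the rate $\Theta(\eps^{1/2})$, with convex effective Hamiltonian if $d \geq 3$. We prove his theorem with one explicit Hamiltonian and two explicit barriers, and obtain convexity for $d=2$ as well. A separate, exactly solvable example covers $d=1$.
\end{abstract}
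\maketitle

\section{Introduction}

Coercive periodic Hamilton--Jacobi equations homogenize by a theorem of Lions--Papanicolaou--Varadhan~\cite{LPV}, and Capuzzo-Dolcetta--Ishii~\cite{CDI} bounded the error by $O(\eps^{1/3})$. For convex Hamiltonians, Tran--Yu~\cite{TY} obtained the optimal rate $O(\eps)$ from a lemma of Burago~\cite{Burago}. Cooperman~\cite{Coop} showed that convexity cannot be dropped. He built a differential game in the plane for which the error has order $\eps^{1/2}$, and a second game, for $d \geq 3$, whose effective Hamiltonian is also convex. A recent work described by Liu--Wang--Zhang~\cite[Section~1, reference~21]{LWZ} shows that the sharp general rate is $\eps^{1/2}$ for $d=1$ and $\eps^{1/3}$ for $d \geq 2$, up to a logarithm when $d=2$. We know that work only from this description, so we cannot compare its constructions with ours, and we claim no priority for the one-dimensional rate.

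This note gives a short proof of Cooperman's theorem, in Section~\ref{sec:two}. We keep his idea of alternating highways and his corner-shaped initial data, but there is no game to analyze. Each bound comes from a barrier given by a one-line formula, and the same Hamiltonian has a convex effective Hamiltonian for every $d \geq 2$, so no separate three-dimensional construction is needed. Section~\ref{sec:one} is an independent supplement on the case $d=1$, which is not treated in~\cite{Coop}.

Throughout, $H \colon \R^d \times \R^d \to \R$ is Lipschitz, $\Z^d$-periodic in $x$, and uniformly coercive, meaning that $\inf_x H(x,p) \to \infty$ as $|p| \to \infty$. Given a Lipschitz function $u_0$, we write $u^\eps$ for the viscosity solution of
\begin{equation}\label{micro}
\begin{cases}
D_t u^\eps + H(\eps^{-1}x, D_x u^\eps) = 0 & \quad \text{in $(0,\infty) \times \R^d$,}\\
u^\eps(0,\cdot) = u_0 & \quad \text{on $\R^d$.}
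\end{cases}
\end{equation}
By~\cite{LPV}, as $\eps \to 0$ these solutions converge locally uniformly to the solution of
\begin{equation}\label{macro}
\begin{cases}
D_t \overline{u} + \overline{H}(D_x \overline{u}) = 0 & \quad \text{in $(0,\infty) \times \R^d$,}\\
\overline{u}(0,\cdot) = u_0 & \quad \text{on $\R^d$,}
\end{cases}
\end{equation}
where the effective Hamiltonian $\overline{H}$ depends only on $H$.

\begin{thm}\label{thm:main}
In every dimension $d$, there are a Lipschitz, $\Z^d$-periodic, uniformly coercive Hamiltonian $H$ and initial data $u_0 \in C^{0,1}(\R^d)$ such that $\overline{H}$ is convex, $\overline{u}(1,0) = 0$, and
\[
c\eps^{1/2} \leq u^\eps(1,0) \leq C\eps^{1/2}
\]
for some constants $c, C > 0$ and all small $\eps$. If $d \geq 2$, this holds with $c = \frac13$ and $C = 6$ for all $0 < \eps \leq \frac14$.
\end{thm}

\section{Explicit examples of slow homogenization}

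Our only tool is the comparison principle, which we now state.

\begin{defn}
A $C^1$ test function $\phi$ \emph{touches} a continuous function $u$ from above (resp.\ below) at a point if $u - \phi$ has a local maximum (resp.\ minimum) there. We always write $(q,p) := (D_t\phi, D_x\phi)$ for the derivatives at that point. The function $u$ is a \emph{subsolution} (resp.\ \emph{supersolution}) if $q + H(\eps^{-1}x,p) \leq 0$ (resp.\ $\geq 0$) whenever this happens.
\end{defn}

Let $L$ be a Lipschitz constant of $H$, and let $v, w \in C([0,1] \times \R^d)$ be a subsolution and a supersolution for $0<t<1$. The comparison principle in a cone of dependence (see Ishii~\cite{Ishii} or Bardi--Capuzzo-Dolcetta~\cite[Section~III.3]{BCD}) says that
\begin{equation}\label{comparison}
v(0,x) \leq w(0,x) \text{ for all $|x| \leq L$} \quad \Longrightarrow \quad v(1,0) \leq w(1,0).
\end{equation}
No growth condition is required. In particular, the initial data below can be made bounded, by truncating at a large height, without changing $u^\eps(1,0)$.

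Comparison also identifies $\overline{H}$. If $\theta$ is continuous and periodic and $P \in \R^d$, then
\begin{equation}\label{cell}
H(x, P + D\theta) \leq \lambda \text{ in the viscosity sense} \quad \Longrightarrow \quad \overline{H}(P) \leq \lambda,
\end{equation}
and likewise with both inequalities reversed. To see this, compare $P \cdot x + \eps\theta(\eps^{-1}x) - \lambda t$ with the solution starting from $P \cdot x$, and let $\eps \to 0$.

\subsection{An example in two and higher dimensions}\label{sec:two}

Let $\chi(s) := 1 - 4\dist(s,\Z)$, a zigzag between $-1$ and $1$ with slopes $\pm 4$. Define
\[
H(x,p) := \max\bigl\{ -|p_1| - p_1\chi(x_2),\; |p| - 5 \bigr\}, \qquad u_0(x) := |x_1|.
\]
The first entry of the maximum is never positive, so
\begin{equation}\label{sandwich}
|p| - 5 \leq H(x,p) \leq \max\{0, |p|-5\}.
\end{equation}
Thus $H = |p|-5$ for $|p| \geq 5$, and $H$ is Lipschitz, periodic and uniformly coercive. A peak of a zigzag cannot be touched from below. Hence, if $\phi$ touches $b\chi$ from below at $s$, where $b \neq 0$ is a constant, then
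\begin{equation}\label{zigzag}
|\phi'(s)| = 4|b| \qquad \text{or} \qquad \chi(s) = -\sgn b.
\end{equation}

Informally, the first entry of $H$ lifts the solution at a speed comparable to $|D_{x_1}u^\eps|$, except that positive slopes are pinned where $\chi = -1$ and negative slopes are pinned where $\chi = 1$. These sets play the role of the highways in~\cite{Coop}. The second entry keeps the values on neighboring highways within $O(\eps)$ of each other, so both sides of the valley $|x_1|$ stay in place. A valley floor of width $\ell$, however, can tilt by $\pm\eps/\ell$, with the unpinned sign on each highway, and so it rises at speed $\eps/\ell$. Its height is comparable to its width, which suggests $\ell \approx \eps^{1/2}$ at time $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d \geq 2$]
We first show that $\overline{H}$ is the convex function $\max\{0,|P|-5\}$. By~\eqref{cell} with $\theta = 0$, the bounds~\eqref{sandwich} hold for $\overline{H}$ too, so we only need $\overline{H}(P) \geq 0$ for $|P| \leq 5$. Choose $\sigma = \pm1$ with $\sigma P_1 = |P_1|$, and touch $P \cdot x + 3\sigma\chi(x_2)$ from below. Then $p_1 = P_1$, and by~\eqref{zigzag} either $|p_2| \geq 12-5$ or $\chi(x_2) = -\sigma$. In both cases $H(x,p) \geq 0$, so~\eqref{cell} gives the claim. In particular, $\overline{u}(t,x) = |x_1|$.

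For the two bounds, put $\delta := \eps^{1/2} \leq \frac12$ and abbreviate $\chi(\eps^{-1}x_2)$ to $\chi$. The barriers are
\begin{align*}
v(t,x) &:= \max\bigl\{|x_1|,\; \tfrac13\delta t + |\delta x_1 + \delta^2\chi| - \delta^2\bigr\},\\
w(t,x) &:= 2\max\{|x_1|,\delta\} + 2\delta x_1\chi + 4\delta t.
\end{align*}
They satisfy $v(0,\cdot) = u_0 \leq w(0,\cdot)$, $v(1,0) = \delta/3$ and $w(1,0) = 6\delta$. By~\eqref{comparison}, it suffices to show that $v$ is a subsolution and $w$ is a supersolution for $0<t<1$.

Touch $v$ from above at $(t,x)$. If $v(t,x) = |x_1|$, then the test function also touches $|x_1|$ from above, so $q = 0$, $|p| \leq 1$, and $H \leq 0$ by~\eqref{sandwich}. Otherwise
\[
|x_1| < v(t,x) \leq \tfrac13\delta + \tfrac12|x_1|,
\]
so $|x_1| < \frac23\delta$. Choose $\sigma = \pm1$ with $\sigma(x_1 + \delta\chi) \geq 0$ at this point; then $\sigma\chi \geq -\frac23$. The test function also touches $\frac13\delta t + \sigma(\delta x_1 + \delta^2\chi) - \delta^2$ from above, so $q = \delta/3$, $p_1 = \sigma\delta$ and $|p| \leq \delta + 4$. Therefore
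\[
H(\eps^{-1}x,p) \leq \max\{-\delta(1+\sigma\chi),\; \delta - 1\} \leq -\tfrac13\delta = -q.
\]

Now touch $w$ from below at $(t,x)$. Then $q = 4\delta$ and $p_1 = a + 2\delta\chi$, where $a$ is a subgradient of the convex function $2\max\{|\cdot|,\delta\}$ at $x_1$. Hence
\begin{equation}\label{super}
q + H(\eps^{-1}x,p) \geq 4\delta - |p_1| - p_1\chi \geq -|a| - a\chi.
\end{equation}
If $a = 0$, we are done. If not, then $|x_1| \geq \delta$ and $\sgn a = \sgn x_1$. Applying~\eqref{zigzag} in the variable $\eps^{-1}x_2$ with $b = 2\delta x_1$, we find that either $|p_2| = 8|x_1|/\delta \geq 8$ or $\chi = -\sgn a$. In the first case $H > 0$, and in the second the right side of~\eqref{super} vanishes. Either way $q + H \geq 0$.
\end{proof}

\subsection{An example in one dimension}\label{sec:one}

Let $h(x) := \sin^2(\pi x)$, write $z_+ := \max\{z,0\}$, and define
\[
H(x,p) := \min\bigl\{|p|,\; \max\{h(x),\, |p| + h'(x)\}\bigr\}, \qquad u_0(x) := (2x+1)_+.
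\]
This Hamiltonian is Lipschitz, periodic and at least $|p| - \pi$. It is also quasiconvex, being nondecreasing in $|p|$. Where $h' \geq 0$ it equals $|p|$, and where $h' < 0$ we have
\begin{equation}\label{branches}
H(x,p) = \begin{cases}
\min\{|p|, h\} & \quad \text{if $|p| \leq h - h'$,}\\
|p| + h' & \quad \text{if $|p| \geq h - h'$.}
\end{cases}
\end{equation}

Informally, think of $D_x u$ as a density of water and of $H$ as its flux. Each interval on which $h$ decreases holds a pool whose outflow equals its volume. This is the cascade of linear reservoirs familiar from hydrology (see Nash~\cite{Nash}). Each pool delays the water by an exponential time, so $n$ pools spread a front over a width $n^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d = 1$]
Given $\lambda \geq 0$, let $g := \lambda - h'$ on $\{h' < 0,\, h < \lambda\}$ and $g := \lambda$ elsewhere. Then $H(x,g(x)) = \lambda$. The function $g$ jumps only where $h = \lambda$ and $h' < 0$, and there $H(x,\cdot) = \lambda$ on the whole interval between its one-sided limits. So the primitives of $\pm g$ are viscosity solutions of $H = \lambda$. Since $g$ has mean $\lambda + \min\{\lambda,1\}$, we get from~\eqref{cell} that
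\[
\overline{H}(P) = \max\{|P|/2,\; |P|-1\}.
\]
This is convex, and $\overline{u}(t,x) = (2x+1-t)_+$ vanishes at $(1,0)$.

Next, we write down an exact solution for $\eps = 1$. Let $\psi_0(z) := (1+z_+^2)^{1/2} - 1$, which is within $1$ of $z_+$, and for $n \geq 0$ let
\begin{equation}\label{gamma}
\psi_{n+1}(z) := \int_0^\infty \psi_n(z+s)e^{-s} \, ds = \int_0^\infty \psi_0(z+s)\frac{s^n e^{-s}}{n!} \, ds.
\end{equation}
These functions are $C^1$ and convex, with $0 \leq \psi_n' \leq \psi_{n+1}'$ and $0 < \psi_{n+1}' < 1$. Integration by parts gives $\psi_{n+1} - \psi_n = \psi_{n+1}'$. Set $U(t,x) := \psi_0(x-t)$ for $x \leq 0$ and, for $n \geq 0$,
\[
U(t,x) := \begin{cases}
\psi_n(x-t) & \quad \text{if $n \leq x \leq n+\frac12$,}\\
\max\{\psi_n(x-t),\; \psi_{n+1}(x-t) - h(x)\} & \quad \text{if $n+\frac12 \leq x \leq n+1$.}
\end{cases}
\]
The first entry of the maximum is the larger one near $x = n+\frac12$, where $h=1$, and the second is the larger one near $x = n+1$, where $h = h' = 0$. So $U$ is $C^1$ across these lines. It solves the equation classically for $x \leq 0$, where it vanishes, and for $n \leq x \leq n+\frac12$, where $H = |p|$.

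For $n+\frac12 < x < n+1$, put $\lambda := \psi_n'(x-t)$ and $\mu := \psi_{n+1}'(x-t)$, so that $\lambda \leq \mu$. The two entries have gradients $(-\lambda,\lambda)$ and $(-\mu,\mu-h')$, and the second minus the first equals $\mu - h$. By~\eqref{branches}, the first satisfies the equation where $h \geq \mu$, and the second satisfies it where $h \leq \mu$. At a point where $h = \mu$, the gradients differ, so $U$ cannot be touched from above. If it is touched from below, then $(q,p)$ lies on the segment joining the two gradients. On this segment $q + H(x,p) = q + \min\{p,\mu\}$ is concave and vanishes at both ends, so it is nonnegative. Hence $U$ is a viscosity solution.

Finally, \eqref{gamma} gives $|\psi_n(z) - z - n| \leq 1$ for $z \geq 0$, so $U(0,x) = 2x_+ + O(1)$ uniformly in $x$. With $m := \lfloor 1/(2\eps) \rfloor$, the function $\eps U(\eps^{-1}t, \eps^{-1}x + m)$ therefore solves~\eqref{micro} with initial data $u_0 + O(\eps)$. By~\eqref{comparison}, \eqref{gamma} and Stirling's formula,
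\begin{align*}
u^\eps(1,0) &= \eps\psi_m(m - \eps^{-1}) + O(\eps)
= \eps\int_m^\infty (s-m)\frac{s^{m-1}e^{-s}}{(m-1)!} \, ds + O(\eps)\\
&= \eps\,\frac{m^m e^{-m}}{(m-1)!} + O(\eps)
= \Bigl(\frac{\eps}{4\pi}\Bigr)^{1/2} + O(\eps). \qedhere
\end{align*}
\end{proof}

\end{document}
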